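\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{On the Northcott property for wildly ramified abelian extensions of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a global field and let $L/K$ be an abelian extension of finite exponent. When $K$ is a number field, E. Bombieri and U. Zannier proved in 2001 that $L$ contains only finitely many elements of bounded height. Their argument rests on the Hermite--Minkowski theorem, whose analogue in characteristic $p$ is false because of wild ramification. In this note we prove their theorem over every global function field, allowing arbitrarily deep wild ramification at any set of places whose complement is not too sparse. This settles the problem for the abelian \'etale covers of any affine curve over a finite field. The case in which almost all places are wildly ramified remains open. The main tool is a lower bound for the height that is a sum of local terms which do not depend on the residue degrees.
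\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $K$ be a global field and let $h$ denote the logarithmic Weil height on an algebraic closure $\overline{K}$. A subset of $\overline{K}$ has the \emph{Northcott property} if, for every $B \geq 0$, it contains only finitely many $\alpha$ with $h(\alpha) \leq B$. Every finite extension of $K$ has this property, and it is a delicate matter to decide which infinite extensions do.

The first examples of infinite degree were found by E. Bombieri and U. Zannier in 2001. Let $K^{(d)}$ be the compositum of all separable extensions of $K$ of degree at most $d$, and let $K^{(d)}_{\mathrm{ab}}$ be its maximal abelian subextension. An abelian extension of $K$ has finite exponent precisely when it lies in some $K^{(d)}_{\mathrm{ab}}$.

\begin{theorem}[{\cite[Theorems 1 and 2]{BZ}}] \label{BZthm}
\noindent (a) If $K$ is a number field, then $K^{(d)}_{\mathrm{ab}}$ has the Northcott property for every $d$.

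\noindent (b) If $L/\Q$ is Galois, then
\begin{equation} \label{BZsum}
\liminf_{\alpha \in L} h(\alpha) \geq \frac{1}{2} \sum_{\ell} \frac{\log \ell}{e_\ell(\ell^{f_\ell}+1)},
\end{equation}
where $\ell$ runs over the primes of finite local degree in $L$, and $e_\ell$ and $f_\ell$ denote the ramification index and the residue degree.
\end{theorem}

In 2011, M. Widmer \cite{widmer} gave a different criterion, in terms of the growth of discriminants, and S. Checcoli and A. Fehm \cite{CF} later constructed infinite extensions for which the sum in \eqref{BZsum} diverges. Bombieri and Zannier also asked whether $K^{(d)}$ itself has the Northcott property. This is open for every $d \geq 3$; see \cite{MTWY} and \cite{kala} for recent progress. Building on work of B. Castillo \cite{castillo}, S. Kala \cite[Theorem 1]{kala} has shown that a subset of a Galois extension of finite exponent of a number field has the Northcott property if and only if, for each $B$, only finitely many primes ramify in the fields generated by its elements of height at most $B$.

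From now on, $K$ is the function field of a smooth, projective, geometrically connected curve $C$ over $\F_q$, and $p$ is the characteristic. For a place $w$ of a finite extension $M$ of $K$, we write $\deg w$ for the degree of its residue field over $\F_q$, and we put $|w| := q^{\deg w}$. The height of $\alpha \in M$ is
\begin{equation} \label{defofheight}
h(\alpha) := \frac{1}{[M:K]} \sum_{w} \deg w \cdot \max\{0, -\ord_w \alpha\}.
\end{equation}
We consider the analogue of Theorem \ref{BZthm}(a).

\begin{question} \label{mainqn}
Let $L$ be an abelian extension of finite exponent of the global function field $K$. Does $L$ have the Northcott property?
\end{question}

The proof of Theorem \ref{BZthm}(a) has two steps. One first shows that elements of bounded height generate fields that are unramified outside a finite set of primes. One then uses the fact that there are only finitely many abelian extensions of given exponent that are unramified outside such a set. Kala's theorem rests on a finiteness statement of the same kind. In characteristic $p$, this second step is false as soon as $p$ divides the exponent, and we know of no earlier answer to Question \ref{mainqn} even in the following basic case.

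\begin{example} \label{mainexample}
Let $K = \F_q(t)$, and let $L$ be generated over $K$ by the roots of all the polynomials
\[
y^p - y - a, \qquad a \in \F_q[t].
\]
Then $L/K$ is abelian of exponent $p$,it has infinite degree, and it is ramified only at $\infty$. When $p = 2$, it is the compositum of all the quadratic extensions of $K$ that are \'etale over the affine line.

The analogue of Theorem \ref{BZthm}(b) does not help here. Given a finite place $v$, we may choose $a$ whose residue at $v$ has non-zero trace to $\F_p$, and so $v$ has residue degree $p$ in $L$. The sum corresponding to \eqref{BZsum} is therefore $\sum_{v \neq \infty} \deg v/(|v|^p+1)$, which converges.
\end{example}

Our main result answers Question \ref{mainqn} affirmatively, provided that there are enough places at which the ramification is not wild. Throughout, unramified places count as tamely ramified.

\begin{theorem} \label{mainthm}
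Let $K$ be a global function field, let $L/K$ be an abelian extension of finite exponent, and let $S$ be the set of places of $K$ that are tamely ramified in $L$. If
\begin{equation} \label{divergence}
\sum_{v \in S} \frac{\deg v}{|v|} = \infty,
\end{equation}
then $L$ has the Northcott property.
\end{theorem}

The number of places of degree $r$ is asymptotic to $q^r/r$. Hence \eqref{divergence} holds whenever $S$ contains a fixed positive proportion of the places of degree $r$ for infinitely many $r$. Nothing is assumed at the places outside $S$, where the inertia groups may be infinite. In particular, the theorem applies to the maximal abelian \'etale cover of given exponent of any affine curve over $\F_q$, and so to Example \ref{mainexample}. It also applies to the whole of $K^{(d)}_{\mathrm{ab}}$ when $d < p$.

We record two consequences. The first is the abelian case of Kala's theorem in characteristic $p$, where the finiteness statement behind that theorem is not available.

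\begin{corollary} \label{kalacor}
A subset $X \subseteq K^{(d)}_{\mathrm{ab}}$ has the Northcott property if and only if, for each $B \geq 0$, only finitely many places of $K$ are wildly ramified in some $K(\alpha)$ with $\alpha \in X$ and $h(\alpha) \leq B$.
\end{corollary}

\begin{proof}
Necessity is clear. For sufficiency, apply Theorem \ref{mainthm} to the field generated over $K$ by the elements of $X$ of height at most $B$.
\end{proof}

\begin{corollary}
Let $L$ be as in Theorem \ref{mainthm}. Then every endomorphism of $\PP^r$ of degree at least two that is defined over $L$ has finitely many preperiodic points in $\PP^r(L)$, and every abelian variety over $L$ has finitely many $L$-rational torsion points.
\end{corollary}

\begin{proof}
In both cases the objects are defined over a finite extension of $K$, and the points in question have canonical height zero. Their Weil height in a fixed projective embedding is therefore bounded. So are the heights of the ratios of their coordinates, and Theorem \ref{mainthm} leaves finitely many possibilities for these ratios.
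\end{proof}

\begin{remark}
The hypothesis on the exponent cannot be dropped, even if the constant field is not enlarged. The $t$-power torsion points of the Carlitz module $x \mapsto tx + x^q$ generate an abelian extension of $\F_q(t)$ that is unramified outside $\{0,\infty\}$, and they all have height at most $1/(q-1)$.
\end{remark}

\begin{remark}
Theorem \ref{mainthm} falls short of a full answer to Question \ref{mainqn}: we do not know whether $K^{(d)}_{\mathrm{ab}}$ has the Northcott property when $d \geq p$. In Section \ref{remainingsection} we describe what a counterexample would have to look like.
\end{remark}

We will deduce Theorem \ref{mainthm} from an explicit lower bound for the height, which does not require $L/K$ to be abelian.

\begin{definition} \label{admissibledef}
Let $L/K$ be a Galois extension and let $m \geq 1$ be an integer. We call a place $v$ of $K$ \emph{$m$-admissible} for $L$ if its ramification index in $L$ is at most $m$ and there is a \emph{central} element $\sigma_v \in \Gal(L/K)$ of \emph{finite order} which is a Frobenius element at some place $w$ of $L$ above $v$. The last condition means that $\sigma_v$ preserves the valuation ring of $w$ and induces $x \mapsto x^{|v|}$ on its residue field.
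\end{definition}

Since $\sigma_v$ is central, it is then a Frobenius element at every place of $L$ above $v$.

\begin{theorem} \label{secondthm}
Let $L$ be a Galois extension of the global function field $K$, and let $T$ be a finite, non-empty set of $m$-admissible places for $L$ satisfying
\begin{equation} \label{smallsum}
\sum_{v \in T} \frac{1}{|v|} \leq \frac{1}{108}.
\end{equation}
Then there are only finitely many $\alpha \in L$ with
\[
h(\alpha) \leq \frac{1}{13m} \sum_{v \in T} \frac{\deg v}{|v|}.
\]
\end{theorem}

In contrast with \eqref{BZsum}, the residue degrees do not appear. The proof starts from the congruence $\sigma_v \alpha \equiv \alpha^{|v|}$. Its use in bounding heights goes back to E. Dobrowolski \cite{dobrowolski}, and in abelian extensions to F. Amoroso and R. Dvornicich \cite{AD}; for central elements of a non-abelian Galois group, see \cite{ADZ}. A single congruence gives a lower bound of order $\deg v/|v|$, and the difficulty is to add these bounds over many places. We do this by varying a polarization on the Zariski closure of the conjugates of $\alpha$, in the manner of L. Szpiro, E. Ullmo and S. Zhang \cite{SUZ}. We have no control over the dimension of this closure, so the polarization must be chosen in such a way that the dimension cancels.

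\section{Proof of Theorem \ref{secondthm}}

After recalling some intersection theory, we carry out the proof in three stages. We attach a polarized variety to a hypothetical infinite set of elements of small height, we encode the congruences as divisors on a model of this variety, and we measure the effect of these divisors on a self-intersection number.

\subsection{Preliminaries on intersection numbers} \label{prelimsection}

Let $\cW$ be an integral projective $\F_q$-scheme of dimension $n+1 \geq 2$ with a surjective morphism to $C$, which is then flat. We write $V$ for its generic fibre and $\cW_v$ for its fibre above a place $v$, viewed as a Cartier divisor. Divisors will be $\Q$-Cartier. Intersection numbers are computed over $\F_q$ on $\cW$ and over $K$ on $V$. We use the following standard facts, for which we refer to \cite[Appendix VI.2]{kollar} and \cite[\S 1.4]{lazarsfeld}.
\begin{enumerate}
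\item If $A_1, \dots, A_r$ are nef on a projective scheme $Y$ of dimension $r$, then $(A_1 \cdots A_r \cdot Y) \geq 0$.
\item If $A$ is a nef Cartier divisor on a projective scheme $Y$ of dimension $r \geq 1$, then $h^0(Y, lA) = (A^r \cdot Y)\, l^r/r! + O(l^{r-1})$ as $l \to \infty$.
\item For divisors $A_1, \dots, A_n$ on $\cW$, we have $(A_1 \cdots A_n \cdot \cW_v) = \deg v \cdot (A_1 \cdots A_n \cdot V)$.
\end{enumerate}

Let $M/K$ be a finite extension and let $C_M$ be the regular projective curve with function field $M$. Any point $P \in V(M)$ extends to a $C$-morphism $\phi_P : C_M \to \cW$, and we set
\[
h_A(P) := \frac{\deg \phi_P^* A}{[M:K]}.
\]
The next lemma is a function field form of one of Zhang's inequalities on successive minima \cite{zhang}. We include its short proof.

\begin{lemma} \label{zhanglemma}
Let $A$ be a nef divisor on $\cW$ with $(A^n \cdot V) > 0$, and let $b \geq 0$. If the points $P \in V(\overline{K})$ with $h_A(P) \leq b$ are Zariski dense in $V$, then
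\[
b \geq \frac{(A^{n+1})}{(n+1)(A^n \cdot V)}.
\]
\end{lemma}

\begin{proof}
After scaling $A$ and $b$, we may assume that $A$ is Cartier. Fix a place $v$, let $l$ be a large integer and put $j := \lfloor lb/\deg v \rfloor + 1$. The restriction of $\cO(\cW_v)$ to $\cW_v$ is trivial. Subtracting one copy of $\cW_v$ at a time, and using (2) and (3), we find that
\[
h^0(\cW, lA - j\cW_v) \geq h^0(\cW, lA) - j\, h^0(\cW_v, lA)
= \left( \frac{(A^{n+1})}{(n+1)!} - \frac{b\,(A^n \cdot V)}{n!} \right) l^{n+1} + O(l^n).
\]
If the lemma were false, then $lA - j\cW_v$ would have a non-zero section for some $l$. By density, there is a point $P$ with $h_A(P) \leq b$ at which this section does not vanish. Pulling the section back by $\phi_P$ gives $l\, h_A(P) \geq j \deg v > lb$, a contradiction.
\end{proof}

\subsection{The variety of conjugates and its polarization}

Let $L$, $m$ and $T$ be as in Theorem \ref{secondthm}, fix an element $\sigma_v$ as in Definition \ref{admissibledef} for each $v \in T$, and set
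\[
\Theta := \sum_{v \in T} \frac{\deg v}{|v|}, \qquad B := \frac{\Theta}{13m}.
\]
Assume for the sake of contradiction that infinitely many $\alpha \in L$ satisfy $h(\alpha) \leq B$.

The elements $\sigma_v$ are central and of finite order, so they generate a finite group $\Gamma$. To each $\alpha \in L$ with $h(\alpha) \leq B$ we attach the point
\[
P_\alpha := (g\alpha)_{g \in \Gamma} \in (\PP^1)^\Gamma(\overline{K}).
\]
These points determine infinitely many closed points of the $K$-scheme $(\PP^1_K)^\Gamma$. Their Zariski closure therefore has an irreducible component $V$ of dimension $n \geq 1$, and the points $P_\alpha$ that lie on $V$ are dense in $V$. We give $V$ its reduced structure and let $\cV$ be its closure in $C \times (\PP^1)^\Gamma$.

For $g \in \Gamma$, let $(X_g : Y_g)$ be the coordinates on the $g$-th factor $\PP^1$, and let $H_g$ be the pullback of the class of $\cO(1)$ from that factor. Each $H_g$ is nef, and any intersection number in which some $H_g$ occurs twice is zero. Since conjugates have the same height, \eqref{defofheight} gives
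\begin{equation} \label{heightofH}
h_{H_g}(P_\alpha) = h(g\alpha) = h(\alpha).
\end{equation}

For each subset $J \subseteq \Gamma$ with $n$ elements, define
\[
d_J := \Big( \prod_{g \in J} H_g \cdot V \Big) \geq 0.
\]
These numbers are not all zero, because $\sum_g H_g$ is ample on $V$. We fix an $n$-element subset $I \subseteq \Gamma$ for which \emph{$d_I$ is maximal}. Writing $\mathbf{1}_J$ for the indicator function of $J$, we define
\begin{equation} \label{defofD}
u_g := \sum_{v \in T} \frac{6}{|v|} \mathbf{1}_{\sigma_v I}(g), \qquad
c_g := \mathbf{1}_I(g) + u_g, \qquad
D := \sum_{g \in \Gamma} c_g H_g.
\end{equation}
By \eqref{smallsum}, we have
\begin{equation} \label{totalweight}
\sum_{g \in \Gamma} u_g \leq \frac{n}{18} \quad \text{ and } \quad \sum_{g \in \Gamma} c_g \leq \frac{19n}{18}.
\end{equation}
Furthermore, $(D^n \cdot V) \geq n!\, d_I > 0$, and so we may put
\[
\delta_g := \frac{n\,(H_g \cdot D^{n-1} \cdot V)}{(D^n \cdot V)}.
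\]

\begin{lemma} \label{deltalemma}
For each $v \in T$, we have
\[
\sum_{g \in I} \left( \delta_g - \frac{\delta_{\sigma_v g}}{|v|} \right) \geq \frac{n}{6}.
\]
\end{lemma}

\begin{proof}
Expanding the intersection numbers, with $J$ running over the $n$-element subsets of $\Gamma$, we obtain
\begin{equation} \label{deltaformula}
\delta_g = \frac{\sum_{J \ni g} d_J \prod_{g' \in J - \{g\}} c_{g'}}{\sum_{J} d_J \prod_{g' \in J} c_{g'}}.
\end{equation}
In particular, $c_g \delta_g \leq 1$ for every $g$. For $g \in I$ we have $c_{\sigma_v g} \geq 6/|v|$, and hence $\delta_{\sigma_v g}/|v| \leq 1/6$. It thus suffices to show that $\mu := \sum_{g \in I} \delta_g$ is at least $n/3$.

Consider the polynomial
\[
\Phi(z) := \sum_J d_J \prod_{g \in J} \big( z \mathbf{1}_I(g) + u_g \big).
\]
Its coefficients are non-negative, we have $\Phi(1) \geq d_I$, and \eqref{deltaformula} shows that $\mu = \Phi'(1)/\Phi(1)$. By the maximality of $d_I$, together with \eqref{totalweight} and the inequality $n^n \leq 3^n n!$, we have
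\[
\Phi\left( \frac{1}{18} \right)
\leq \frac{d_I}{n!} \left( \sum_{g \in \Gamma} \left( \frac{\mathbf{1}_I(g)}{18} + u_g \right) \right)^{n}
\leq \frac{d_I}{n!} \left( \frac{n}{9} \right)^n
\leq 3^{-n} d_I.
\]
The coefficients of $\Phi(z)/\Phi(1)$ form a probability distribution on $\{0, \dots, n\}$ with mean $\mu$. Jensen's inequality therefore gives
\[
18^{-\mu} \leq \frac{\Phi(1/18)}{\Phi(1)} \leq 3^{-n}.
\]
Since $18 < 3^3$, it follows that $\mu \geq n/3$.
\end{proof}

\subsection{The divisors attached to the congruences}

For $v \in T$ and $g \in I$, define
\[
f_{g,v} := \left( X_g^{|v|} Y_{\sigma_v g} - Y_g^{|v|} X_{\sigma_v g} \right)^m.
\]
This is a section of the line bundle with class $m(|v| H_g + H_{\sigma_v g})$. Let $\cJ_{g,v} \subseteq \cO_{\cV}$ be the ideal sheaf generated locally by $f_{g,v}$ and by an equation of the fibre $\cV_v$. It is non-zero, and it is the unit ideal outside $\cV_v$.

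Let $\cW \to \cV$ be the blow-up of the product of all the ideals $\cJ_{g,v}$. Then $\cW$ is integral and projective, and its generic fibre is $V$, so that Section \ref{prelimsection} applies. Each ideal $\cJ_{g,v} \cO_{\cW}$ is invertible and contains the ideal of $\cW_v$. It thus defines an effective Cartier divisor $E_{g,v} \leq \cW_v$, and
\[
Z_{g,v} := \cW_v - E_{g,v}
\]
is an effective Cartier divisor supported on $\cW_v$. We keep the notation $H_g$, $D$ and $f_{g,v}$ for the pullbacks to $\cW$.

\begin{lemma} \label{Zlemma}
Let $v \in T$ and $g \in I$.

\noindent (a) For each point $P_\alpha$ on $V$, we have $h_{Z_{g,v}}(P_\alpha) = 0$.

\noindent (b) The divisor
\[
H_g + \frac{1}{|v|} H_{\sigma_v g} + \frac{1}{m|v|} Z_{g,v}
\]
is nef on $\cW_v$.

\noindent (c) Let $Y$ be an irreducible component of $\cW_v$, with its reduced structure. If $f_{g,v}$ does not vanish identically on $Y$, then $Z_{g,v}$ and $\cW_v$ have the same multiplicity along $Y$. If $f_{g,v}$ does vanish identically on $Y$, then $H_{\sigma_v g}$ and $|v| H_g$ restrict to the same class on $Y$.
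\end{lemma}

\begin{proof}
For part (a), let $M$ be the Galois closure of $K(\alpha)/K$ and let $w$ be a place of $M$ above $v$. Write $g\alpha = (a : b)$ with $a, b \in M$ and $\min\{\ord_w a, \ord_w b\} = 0$. Since $\sigma_v$ is a Frobenius element at $w$, we have $\sigma_v g \alpha = (\sigma_v a : \sigma_v b)$ with the same normalization, and
\[
a^{|v|} \sigma_v b - b^{|v|} \sigma_v a \equiv a^{|v|} b^{|v|} - b^{|v|} a^{|v|} = 0 \pmod{w}.
\]
The pullback of $f_{g,v}$ to $C_M$ therefore vanishes at $w$ to order at least $m$, whereas a uniformizer at $v$ vanishes at $w$ to order at most $m$. As this holds for every $w$ above $v$, the divisors $E_{g,v}$ and $\cW_v$ have the same pullback to $C_M$.

For part (b), choose an affine neighbourhood $U \subseteq C$ of $v$ on which the ideal of $v$ has a generator $\pi$. Let $\mathcal{L}$ be the line bundle of which $f_{g,v}$ is a section. It is generated by its global sections. Over $U$, the sheaf $\mathcal{L}(-E_{g,v})$ is then generated by $f_{g,v}$ together with the products of these sections with $\pi$. Since $\cO(\cW_v)$ is trivial over $U$, the sheaf $\mathcal{L}(Z_{g,v})$ is also generated by its sections over $U$, and hence it is nef on $\cW_v$. Dividing its class by $m|v|$ gives the assertion.

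For part (c), suppose first that $f_{g,v}$ does not vanish identically on $Y$. Then $\cJ_{g,v} \cO_{\cW}$ is the unit ideal at the generic point of $Y$, so $E_{g,v}$ does not contain $Y$. In the opposite case, we have
\[
(X_{\sigma_v g} : Y_{\sigma_v g}) = (X_g^{|v|} : Y_g^{|v|})
\]
as morphisms $Y \to \PP^1$, and the claim follows by pulling back $\cO(1)$.
\end{proof}

\subsection{Varying the polarization}

For rational $s \in [0,1]$, we define
\[
Z := \sum_{v \in T} \frac{1}{m|v|} \sum_{g \in I} Z_{g,v}, \qquad D_s := D + sZ.
\]
Since $Z$ is supported on closed fibres, $D_s$ and $D$ have the same restriction to $V$.

Fix $v \in T$. Up to divisors whose support is disjoint from $\cW_v$, the divisor $D_s$ is equal to
\[
(1-s) \sum_{g \in I} H_g
+ s \sum_{g \in I} \left( H_g + \frac{H_{\sigma_v g}}{|v|} + \frac{Z_{g,v}}{m|v|} \right)
+ \sum_{g \in \Gamma} \left( u_g - \frac{s}{|v|} \mathbf{1}_{\sigma_v I}(g) \right) H_g.
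\]
The coefficients in the last sum are non-negative by \eqref{defofD}. Hence Lemma \ref{Zlemma}(b) shows that
\begin{equation} \label{nefonfibre}
D_s \ \text{ and } \ D_s - (1-s)H_g \quad (g \in I) \quad \text{are nef on } \cW_v.
\end{equation}
A curve in $\cW$ that lies in none of the fibres above $T$ is not contained in the support of the effective divisor $Z$, so it meets both $D$ and $Z$ non-negatively. Thus $D_s$ is nef on all of $\cW$.

\begin{lemma} \label{keylemma}
For $v \in T$, $g \in I$ and rational $s \in [0,1]$, we have
\[
(D_s^n \cdot Z_{g,v}) \geq (1-s) \deg v \cdot (D^n \cdot V) \left( \delta_g - \frac{\delta_{\sigma_v g}}{|v|} \right).
\]
\end{lemma}

\begin{proof}
Let $Y$ run over the irreducible components of $\cW_v$, and let $m_Y$ be the multiplicity of $\cW_v$ along $Y$. Write $D_s = R + (1-s)H_g$, so that $R$ is nef on $\cW_v$ by \eqref{nefonfibre}. Since products containing $H_g$ twice vanish, we have
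\begin{equation} \label{factorn}
(D_s^n \cdot Y) = (R^n \cdot Y) + n(1-s)(H_g \cdot R^{n-1} \cdot Y) \geq n(1-s)(H_g \cdot D_s^{n-1} \cdot Y).
\end{equation}

Call $Y$ \emph{bad} if $f_{g,v}$ vanishes identically on it, and \emph{good} otherwise. By Lemma \ref{Zlemma}(c), followed by facts (1) and (3) of Section \ref{prelimsection}, we have
\[
\sum_{Y \text{ bad}} m_Y (H_g \cdot D_s^{n-1} \cdot Y)
= \frac{1}{|v|} \sum_{Y \text{ bad}} m_Y (H_{\sigma_v g} \cdot D_s^{n-1} \cdot Y)
\leq \frac{\deg v}{|v|} (H_{\sigma_v g} \cdot D^{n-1} \cdot V).
\]
On the other hand, the sum of $m_Y (H_g \cdot D_s^{n-1} \cdot Y)$ over all components is $\deg v \cdot (H_g \cdot D^{n-1} \cdot V)$. Subtracting, we obtain
\begin{equation} \label{goodsum}
n \sum_{Y \text{ good}} m_Y (H_g \cdot D_s^{n-1} \cdot Y) \geq \deg v \cdot (D^n \cdot V) \left( \delta_g - \frac{\delta_{\sigma_v g}}{|v|} \right).
\end{equation}

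Finally, $Z_{g,v}$ is effective, and by Lemma \ref{Zlemma}(c) it has multiplicity $m_Y$ along each good component. Since $D_s$ is nef, it follows that
\[
(D_s^n \cdot Z_{g,v}) \geq \sum_{Y \text{ good}} m_Y (D_s^n \cdot Y).
\]
Combining this with \eqref{factorn} and \eqref{goodsum} proves the lemma.
\end{proof}

We may now complete the proof of Theorem \ref{secondthm}. The number $(D_s^{n+1})$ is a polynomial in $s$. By Lemmas \ref{keylemma} and \ref{deltalemma}, its derivative satisfies
\[
\frac{d}{ds} (D_s^{n+1}) = (n+1)(D_s^n \cdot Z) \geq (n+1)(1-s)(D^n \cdot V) \cdot \frac{n\Theta}{6m}
\]
for rational $s \in [0,1]$, and so by continuity for all $s \in [0,1]$. Integrating, and using that $(D^{n+1}) \geq 0$, we arrive at
\begin{equation} \label{lowerbound}
\frac{(D_1^{n+1})}{(n+1)(D_1^n \cdot V)} \geq \frac{n\Theta}{12m}.
\end{equation}
On the other hand, by Lemma \ref{Zlemma}(a), \eqref{heightofH} and \eqref{totalweight}, each point $P_\alpha$ on $V$ satisfies
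\[
h_{D_1}(P_\alpha) = h_D(P_\alpha) = h(\alpha) \sum_{g \in \Gamma} c_g \leq \frac{19n}{18} B.
\]
These points are dense in $V$, so Lemma \ref{zhanglemma} and \eqref{lowerbound} give
\[
\frac{19n}{18} \cdot \frac{\Theta}{13m} \geq \frac{n\Theta}{12m}.
\]
This is false, because $19 \cdot 12 < 18 \cdot 13$. The contradiction proves Theorem \ref{secondthm}. \hfill $\Box$

\section{A criterion for the Northcott property and a proof of Theorem \ref{mainthm}}

The terms of the sum in \eqref{smallsum} are smaller than those of $\Theta$ by a factor of $\deg v$. By using only places of large degree, we may therefore make $\Theta$ large while respecting \eqref{smallsum}. This gives the following criterion.

\begin{proposition} \label{criterion}
Let $L$ be a Galois extension of the global function field $K$. Suppose that, for some $m \geq 1$, there is a set $S$ of $m$-admissible places for $L$ that satisfies \eqref{divergence}. Then for each $B \geq 0$ there is a finite, non-empty subset $T \subseteq S$ for which \eqref{smallsum} holds and
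\begin{equation} \label{largesum}
\sum_{v \in T} \frac{\deg v}{|v|} > 13mB.
\end{equation}
Consequently, $L$ has the Northcott property.
\end{proposition}

\begin{proof}
Put $r := 108(13mB+1)$. There are finitely many places of degree less than $r$, so the series \eqref{divergence} still diverges when they are omitted. Each of its terms is at most $1$. We may thus choose a finite set $T \subseteq S$ of places of degree at least $r$ for which
\[
13mB < \sum_{v \in T} \frac{\deg v}{|v|} \leq 13mB + 1.
\]
Then
\[
\sum_{v \in T} \frac{1}{|v|} \leq \frac{13mB+1}{r} = \frac{1}{108}.
\]
By Theorem \ref{secondthm}, only finitely many $\alpha \in L$ satisfy $h(\alpha) \leq B$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}

Let $L/K$ be abelian of exponent $m$, and let $v$ be a place that is tamely ramified in $L$. In each finite subextension, the inertia group at $v$ is cyclic, so its order divides $m$. Furthermore, any Frobenius element at a place above $v$ is central in $\Gal(L/K)$ and has order dividing $m$. Thus $v$ is $m$-admissible for $L$, and Theorem \ref{mainthm} follows from Proposition \ref{criterion}. \hfill $\Box$

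\subsection{The remaining case of Question \ref{mainqn}} \label{remainingsection}

The same argument restricts the ramification in any infinite set of bounded height in $K^{(d)}_{\mathrm{ab}}$.

\begin{corollary} \label{remainingcor}
Let $(\alpha_i)_{i \geq 1}$ be a sequence of distinct elements of $K^{(d)}_{\mathrm{ab}}$ of bounded height. Let $S$ be the set of places of $K$ that are wildly ramified in $K(\alpha_i)$ for only finitely many $i$. Then
\[
\sum_{v \in S} \frac{\deg v}{|v|} < \infty.
\]
\end{corollary}

\begin{proof}
Suppose that the sum diverges. Put $m := d!$ and let $B$ be a bound for the heights $h(\alpha_i)$. As in the proof of Proposition \ref{criterion}, choose a finite set $T \subseteq S$ satisfying \eqref{smallsum} and \eqref{largesum}. Let $L$ be the maximal subextension of $K^{(d)}_{\mathrm{ab}}/K$ that is tamely ramified at every place of $T$. Then $\alpha_i \in L$ for all large $i$, and the places of $T$ are $m$-admissible for $L$. This contradicts Theorem \ref{secondthm}.
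\end{proof}

\begin{remark}
Let $K = \F_q(t)$. By partial fractions, each $a \in K$ is the sum of a function whose poles all have even degree and a function whose poles all have odd degree. The compositum of \emph{all} the Artin--Schreier extensions of $K$ is therefore the compositum of two fields to which Theorem \ref{mainthm} applies. This does not answer Question \ref{mainqn} for that field, since the Northcott property is not in general preserved by composita (see \cite[\S 1]{kala} for an example over $\Q$). Our method stops at places of infinite ramification index, because the congruence used in Lemma \ref{Zlemma}(a) may then hold only modulo an arbitrarily small fractional power of a uniformizer of $K$.
\end{remark}

\end{document}
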